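\documentclass[11pt]{amsart}
\usepackage{amssymb,alltt}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\NN{\mathbf{N}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\x{\mathtt{x}}
\newcommand\y{\mathtt{y}}
\newcommand\z{\mathtt{z}}
\newcommand\C[1]{\mathtt{#1}}
\newcommand\CC[1]{\mathtt{#1}^{-}}
\newcommand\app[1]{\langle#1\rangle}
\newcommand\sem[1]{[\![#1]\!]}
\newcommand\Zero{\mathbf{0}}
\newcommand\unit{\mathbf{e}}
\newcommand\less{\preccurlyeq}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\prof}{prof}

\begin{document}

\title[A Complete Size-Change Principle with Constructors]
{A Complete Size-Change Principle\\ with Constructors and Unbounded Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

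\begin{abstract}
We give a termination criterion for first-order call-by-value programs over
constructors and tuples that strictly extends Hyvernat's size-change principle.
It needs neither a bound on weights nor a choice of norm. Its only parameter is
a depth~$D$, and it is complete for an abstraction that keeps the top $D$ levels
of each argument together with the multiset of constructor counts of its
branches. For every $D$, deciding the criterion is PSPACE-complete. We also
refute Hyvernat's conjecture that checking idempotent loops is sufficient.
\end{abstract}

\maketitle

\section*{Introduction}

The size-change termination principle (SCT) of Lee, Jones and
Ben-Amram~\cite{LJB} proves that a program terminates from a graph that records
how its recursive calls affect the sizes of their arguments.
Hyvernat~\cite{H} refined it for languages with constructors and tuples. He labels
calls with terms, which keep track of pattern matching and of subvalues. To obtain
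a finite search, he cuts these terms at a depth $D$ and rounds size changes, or
\emph{weights}, according to a bound $B$. His main result
\cite[Proposition~2.7]{H} says that a program terminates if every coherent loop
of the resulting graph of paths has a decreasing parameter.

Unlike the original SCT, this criterion comes with no completeness theorem, and
\cite[\S2.5--2.6]{H} leaves three questions open. Is there a criterion with
$B=\infty$ and arbitrary $D$? Can suitable weights for the constructors be found
automatically? Is it enough to check idempotent loops?

We answer the first two with a single criterion. Instead of approximating terms,
we let values change between calls. The top $D$ levels of an argument must stay as
they are. Deeper down, branches may be lost or rearranged, but they may not be
duplicated or gain constructors. We call such an execution a \emph{run at depth
$D$}, and we prove the following.
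\begin{itemize}
\item A condition on the loops of a finite graph holds \emph{if and only if}
there is no infinite run at depth $D$ (Theorem~\ref{thm:main}). In particular,
it implies termination.
\item For each $D$, this condition is PSPACE-complete, like the original SCT
(Theorem~\ref{thm:pspace}).
\item It accepts every graph that Hyvernat's criterion accepts, at a depth that
does not depend on $B$. It also accepts graphs that his criterion rejects for
all $D$ and $B$ (Proposition~\ref{prop:compare}).
\item Decidability is lost if we remove the bound on the depth, or if we remember
the order of the constructors on each branch (Section~\ref{sub:limits}).
\end{itemize}
The third question was stated as a conjecture. We show that it fails for every
$(D,B)\ne(0,1)$ (Proposition~\ref{prop:idem}).

Section~1 defines runs. Section~2 proves the criterion, gives the algorithm and
compares it with earlier criteria. One technical proof is left to an appendix.

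\subsubsection*{Comparison with other work}
Apart from~\cite{H}, the closest result is Ben-Amram's theorem that SCT with
unbounded integer weights is PSPACE-complete for fan-in free graphs~\cite{BA};
see~\cite[\S5.5]{survey} for a recent account. There, an argument is a single
number. Here it is a multiset of vectors of unbounded size, which a call can
split, merge or duplicate. Ben-Amram's problem is a special case of ours, already
at depth~$0$. Hyvernat's later extension to coinductive types~\cite{H25} still
relies on collapsing terms. Codish, Fuhs, Giesl and Schneider-Kamp~\cite{CFGS}
search for a norm with a SAT solver, and Manolios and Vroon~\cite{MV} treat
arbitrary calling contexts with a theorem prover. We do not claim to subsume
these last two methods.

We borrow several ideas. The use of a well-quasi-order to extract a periodic run
is standard for well-structured transition systems~\cite{FS}. Perturbing the
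distant part of the memory is in the spirit of~\cite{AB}. The reduction of
termination to the weights of several simultaneous threads comes from~\cite{BA}.
Our algorithm adapts the pruning method for zero-weight cycles of Kosaraju and
Sullivan~\cite{KS} and of Cohen and Megiddo~\cite{CM}. It therefore uses linear
programming, which~\cite{H} avoids. We have not implemented it.

\subsection*{Ambient Programming Language}
We use the language of~\cite{H}: first-order, call-by-value, with unary
constructors, tuples, pattern matching and projections. Evaluation can only diverge
through an infinite sequence of recursive calls. Values are built from finitely
many constructors and from tuples with at most $r$ components, where $r\ge2$.
This signature is part of the input. We add to it one constructor $\C U$ that the
program does not use.

\subsubsection*{Vocabulary and notation}
The \emph{destructors} are $\pi_1,\dots,\pi_r$ and, for each constructor $\C C$,
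the operation $\CC C$ that removes it. They form a finite alphabet $\A$. A
\emph{position} is a variable followed by a word over $\A$, read from the root.
Its length $|p|$ is the length of that word. We identify the position
$\x a_1\cdots a_n$ with the term $a_n\cdots a_1\x$. A position is \emph{below}
each of its prefixes, itself included. For a vector $v$, we write $|v|$ for the
sum of its coordinates, which may be negative. Vectors are compared
coordinatewise.

\subsection*{Examples}
The following definitions are accepted at depth $0$.
\begin{itemize}
\item The function
{\small\begin{alltt}
  val rec f x y = match x, y with
      S[S[x]], y -> f x S[y]
    | x, S[S[y]] -> f S[x] y
    | _, _       -> ()
\end{alltt}}\noindent
can increase either argument, but each call decreases the sum of their depths.
\item The function
{\small\begin{alltt}
  val rec comb x = match x with
      Leaf[]               -> Leaf[]
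    | Node[t,Leaf[]]       -> Node[comb t, Leaf[]]
    | Node[t1,Node[t2,t3]] -> comb Node[Node[t1,t2],t3]
\end{alltt}}\noindent
is given in~\cite{H} as a terminating program that no choice of $D$ and $B$ can
handle.
\end{itemize}

\subsubsection*{Idea of the Algorithm}
Think of each leaf of an argument as a token that carries the constructor counts
of its branch. If there is an infinite run, there is a periodic one. In a periodic
run, some tokens travel along closed threads and come back with their counts
unchanged. Now consider a part of the arguments that receives no tokens from
elsewhere. Either all its tokens come back in this way, or one of them comes back
and is duplicated on the way, which makes up for the losses. This necessary
condition turns out to be sufficient. The algorithm looks for a loop that
satisfies it by repeatedly discarding transitions that no zero-weight circulation
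can use.

\section{Interpreting Calls}

\subsection{Terms and Values}

Fix a depth $D\ge0$. A \emph{window} is a word in $W=\A^{D+1}$, and
$\unit_\omega\in\ZZ^W$ is the unit vector of the window $\omega$. For a position
$p=\x a_1\cdots a_n$, put
\[
  \Psi(p)=\sum_{i=1}^n \unit_{a_i\cdots a_{i+D}},
  \qquad\text{where $a_j=\CC U$ for $j>n$.}
\]
Thus $|\Psi(p)|=|p|$. When $D=0$, the vector $\Psi(p)$ just counts the letters of
$p$. If $p$ and $d$ are positions and $e$ is a word of length at least $D$, then
\begin{equation}\label{eq:local}
  \Psi(pee')-\Psi(dee')=\Psi(pe)-\Psi(de)\qquad\text{for every word $e'$,}
\end{equation}
because a window that starts in $p$ or in $d$ does not reach $e'$.

\begin{defi}
\emph{Abstract values}, from now on simply \emph{values}, are given by
\[
  v\ ::=\ \bullet_P\ \mid\ \C C v\ \mid\ (v_1,\dots,v_n)
  \qquad(P\in\NN^W,\ 1\le n\le r).
\]
The vector $P$ is the \emph{stock} of the leaf $\bullet_P$, and $\bullet$ stands
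for $\bullet_0$. We put $\depth(\bullet_P)=|P|$. Any other value is one deeper than
its deepest immediate subvalue.

A \emph{configuration} $\rho$ for a function assigns a value to each of its
parameters. We write $\rho|_p$ for the subvalue at position $p$. If $a$ is a leaf
$\bullet_P$ at position $p$, its \emph{profile} is $\prof(a)=\Psi(p)+P$.
\end{defi}

The stock accounts for a part of the branch whose structure has been forgotten.
Note that
\begin{equation}\label{eq:depth}
  \depth(\rho|_p)=\max\{\,|\prof(a)| : a\text{ is a leaf below }p\,\}-|p|.
\end{equation}

The \emph{terms} are those of~\cite{H}:
\[
  t\ ::=\ \x\mid \C Ct\mid(t_1,\dots,t_n)\mid\CC Ct\mid\pi_it\mid t_1+t_2\mid
  \Zero\mid\app wt\qquad(n\ge0,\ w\in\ZZ\cup\{\infty\}).
\]
If $X$ assigns a set of values to each variable, a term denotes a set of values
$\sem tX$. A variable $\x$ denotes $X(\x)$. Constructors, nonempty tuples and
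destructors act elementwise, and a destructor discards the values to which it
does not apply. A sum denotes a union and $\Zero$ the empty set. Finally,
\begin{align*}
  \sem{\app wt}X&=\{v:\depth(v)\le w+\depth(v')\text{ for some }v'\in\sem tX\},\\
  \sem{()}X&=\{\C Uv: v\text{ is any value}\}.
\end{align*}
So the constant $()$ is treated as a recognizable object of unknown size.

\subsection{Substitutions and Control-Flow Graphs}

A term is \emph{simple} if it is a tree of constructors and nonempty tuples whose
leaves have the form $d$, $\app wd$, $()$ or $\app w()$, where $d$ is a position.

\begin{defi}
A \emph{control-flow graph} $G$ is a finite graph on function names. An arc from
$\C f$ to $\C g$ is labeled by a substitution $\sigma$ that maps each parameter
of $\C g$ to a simple term in the parameters of $\C f$.\footnote{A label that
contains sums is first split into several arcs, as in~\cite[Appendix~B]{H}. The
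test of~\cite{H} needs this too: the loop
$[\x:=\C A\app{-1}\CC A\x+\C B\x]$ has the decreasing parameter
$\app0\CC A\x$, although it covers the call $\x:=\C B\x$.}
There is a \emph{step} $\rho\to\rho'$ along this arc if
$\rho'(\y)\in\sem{\sigma(\y)}\rho$ for every parameter $\y$ of $\C g$.
\end{defi}

The graph \emph{safely represents} a program \cite[Definition~1.13]{H} if every
actual call is described by an arc in the following sense. The arguments have the
constructors and tuples shown in the label. At a leaf $d$ of the label they contain
the caller's subvalue at $d$. At a leaf $\app wt$ they contain a value whose depth
exceeds that of $t$ by at most $w$. Send program values to abstract values by
replacing $()$ with $\C U\bullet$. This adds $1$ to all depths, so in a safe graph
every call gives a step.

\subsection{Relaxation}

\begin{defi}
Let $\rho$ and $\rho'$ be configurations for the same function. We write
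$\rho\sqsubseteq\rho'$, and call $\rho$ a \emph{relaxation} of $\rho'$, if
\begin{itemize}
\item apart from stocks, they have the same symbols at all positions of length
less than $D$;
\item there is an injection $\iota$ from the leaves of $\rho$ to the leaves of
$\rho'$ that preserves positions truncated to length $D$, and such that
$\prof(a)\le\prof(\iota a)$ for every leaf $a$.
\end{itemize}
A \emph{run at depth $D$} is a sequence
$\rho_0\to\rho_1'\sqsupseteq\rho_1\to\rho_2'\sqsupseteq\rho_2\to\cdots$ along a
path of~$G$.
\end{defi}

The relation $\sqsubseteq$ is a preorder.

\begin{lem}\label{lem:safe}
If $G$ safely represents a program, an infinite sequence of calls gives an infinite
run at every depth. An infinite run at depth $D+1$ gives one at depth $D$.
\end{lem}
\begin{proof}
The first claim follows from reflexivity. For the second, apply to all stocks the
linear map that drops the last letter of each window. It preserves depths and
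sends profiles at depth $D+1$ to profiles at depth $D$.
\end{proof}

Many measures are monotonic for $\sqsubseteq$. Let $\lambda:\NN^W\to\NN$ be
nondecreasing and let $|p|\le D$. A relaxation can increase neither the maximum nor
the sum of $\lambda(\prof(a))$ over the leaves $a$ below $p$. This covers the depth
of a subvalue, its depth for any nonnegative weights on the constructors, its
number of leaves and the total length of its branches. A ranking function built
monotonically from such measures, and decreasing along steps, rules out infinite
runs. By deciding whether infinite runs exist, we cover all these termination
proofs at once, without having to find the weights.

\section{Size-Change Combinatorial Principle}

\subsection{Graph of Moves}

We first remove $()$ from the labels. Give all functions a new parameter $\z$ that
every arc passes on unchanged, and replace the leaves $()$ and $\app w()$ by
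$\C U\app\infty\z$ and $\app\infty\z$. These terms have the same denotations, so
the existence of an infinite run is unaffected. Each leaf of a label is now an
\emph{exact occurrence} $d$ or an \emph{approximate occurrence} $\app wd$.

A \emph{shape} is a function name together with a configuration for it whose
leaves all have stock $0$ and positions of length $D$. These positions are the
\emph{slots} of the shape. A configuration with no leaf at a position of length
less than $D$ has a shape, obtained by truncation.

\begin{defi}
Let $\sigma$ be an arc from $\C f$ to $\C g$. Let $Q$ consist of the parameters of
$\C f$ and all prefixes of the positions $d$ that occur in $\sigma$. A \emph{move}
is a triple $(\sigma,\alpha,\beta)$, where $\alpha$ and $\beta$ are configurations
for $\C f$ and $\C g$ with all stocks $0$, such that:
\begin{itemize}
\item $\alpha$ contains all the positions in $Q$, and a position of $\alpha$ is an
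inner node exactly when it has the form $qe$ with $q\in Q$ and $|e|\le D$;
\item $\beta$ is obtained from $\sigma$ by replacing each exact occurrence $d$ by
$\alpha|_d$, and each approximate occurrence by a value whose leaves are all at
distance $D$ from its root.
\end{itemize}
The leaves of $\alpha$ are the \emph{cells} of the move. The \emph{graph of moves}
$G_D$ has shapes as vertices, and each move is an arc from the shape of $\alpha$ to
the shape of $\beta$.
\end{defi}

The graph $G_D$ is finite. A step $\rho\to\rho'$ along $\sigma$ is an
\emph{instance} of the move if $\rho$ and $\rho'$ are obtained from $\alpha$ and
$\beta$ by substituting values for leaves.

\begin{defi}
A move has \emph{links} $(\ell,\ell')$, where $\ell$ is a cell and $\ell'$ is a leaf
of $\beta$. Each link has a set of \emph{effects} in $\ZZ^W$.
\begin{itemize}
\item An exact occurrence $d$ at position $p$ of $\sigma$ gives an \emph{exact
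link} $(de,pe)$ for each cell $de$. Its effects are the vectors
$v\le\Psi(pe)-\Psi(de)$.
\item An occurrence $\app wd$ at position $p$ gives an \emph{approximate link}
$(\ell,\ell')$ for each $\ell$ below $d$ and each $\ell'$ below $p$. Its effects are
the vectors $v$ with $|v|\le|p|+w-|d|$.
\end{itemize}
The link goes \emph{from} the slot above $\ell$ \emph{to} the slot above $\ell'$,
and we call it a link of the cell $\ell$.
\end{defi}

Every slot of the target of a move has an incoming link. A cell that the call
discards has no link.

\begin{lem}\label{lem:parents}
Let $\rho\to\rho'$ be an instance of a move, and let $\rho''\sqsubseteq\rho'$. To
each leaf $b$ of $\rho''$ one can assign a leaf $a$ of $\rho$, its \emph{parent},
and a link $(\ell,\ell')$, so that:
\begin{enumerate}
\item[(P1)] $a$ is below $\ell$, and $b$ is below the same slot as $\ell'$;
\item[(P2)] $\prof(b)-\prof(a)$ is an effect of the link;
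\item[(P3)] two distinct leaves with the same parent never have the same exact
link.
\end{enumerate}
\end{lem}
\begin{proof}
The leaf $\iota b$ of $\rho'$ is below some leaf $\ell'$ of $\beta$. Suppose that
$\ell'=pe$ comes from an exact occurrence $d$. Then $|e|>D$, and $\iota b$ is a copy
of a leaf $a$ below $de$. Take $a$ as the parent and $(de,pe)$ as the link.
Condition (P2) follows from~\eqref{eq:local}. The parent and the link determine
$\iota b$, hence $b$, which gives (P3).

If $\ell'$ comes from an occurrence $\app wd$, let $a$ be a leaf below $d$ with
$|\prof(a)|$ maximal, and let $\ell$ be the cell above $a$. Then (P2) follows
from~\eqref{eq:depth}.
\end{proof}

\subsection{Combinatorial Lemma}

A \emph{loop} of $G_D$ is a nonempty closed walk $u=\mu_0\cdots\mu_{n-1}$. We
index its moves by times $t\in\ZZ/n$. The loop is \emph{realizable} if there are
instances $\rho_t\to\rho'_{t+1}$ of the moves $\mu_t$ such that
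$\rho_{t+1}\sqsubseteq\rho'_{t+1}$ for all $t\in\ZZ/n$.

\begin{lem}\label{lem:periodic}
There is an infinite run at depth $D$ if and only if $G_D$ has a realizable loop.
\end{lem}
\begin{proof}
A realizable loop can be repeated forever. Conversely, take an infinite run and
replace every leaf $\bullet_P$ in it by $\C U^{D+1}\bullet_P$. This adds the same
vector to all profiles and $D+1$ to all depths, so the result is again a run.

Every step $\rho\to\rho'$ is now an instance of a move. Indeed, each position of
$Q$ was already a position before the replacement, so the leaves below it are at
distance more than $D$. Hence $\rho$ can be truncated to a suitable $\alpha$. For
the same reason, the values that $\rho'$ has at approximate occurrences can be
truncated at distance $D$.

A configuration of a given shape determines a finite multiset of profiles for each
slot, and $\sqsubseteq$ compares these multisets by injective domination. This is
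a well-quasi-order, by the lemmas of Dickson and Higman~\cite{Hig}. As there are
finitely many shapes, $\rho_m\sqsubseteq\rho_n$ for some $m<n$. Then
$\rho_m\sqsubseteq\rho_n'$, and the moves between $m$ and $n$ form a realizable
loop.
\end{proof}

\subsection{Size-Change Termination Principle}

The \emph{thread graph} of a loop has a vertex for each time $t$ and each slot of
the source of $\mu_t$. Its edges from time $t$ to time $t+1$ are the links of
$\mu_t$. A \emph{thread} is a walk in this graph. A closed thread may go around the
loop several times. It is \emph{balanced} if one can choose an effect at each of
its steps so that the sum is $0$. A cell is \emph{recurrent} if some balanced
closed thread uses one of its links. Cells at different times are regarded as
different.

\begin{defi}\label{def:core}
A \emph{core} of a loop is a strongly connected component $K$ of its thread graph
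that no link enters from outside. The cells of $K$ are the cells below its slots.
Such a cell is \emph{branching} if it has two links that end in $K$, or an
approximate link that ends in $K$. The core is \emph{decreasing} if
\begin{itemize}
\item some cell of $K$ is not recurrent, and
\item no branching cell of $K$ is recurrent.
\end{itemize}
\end{defi}

For example, a core is decreasing if all its closed threads decrease the depth.
This is the analogue of a decreasing parameter. A core is also decreasing if it has
no branching cell and one of its cells is discarded, whatever happens to the
depths.

For a loop $u$ at a shape $s$, let $R_u$ be the set of pairs $(i,j)$ of slots of
$s$ such that some thread leads from $i$ to $j$ in exactly one turn. The relation
of a concatenation of loops is the composition of their relations. The next lemma
is more precise than the criterion requires, because the algorithm will use it too.

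\begin{lem}\label{lem:necessary}
Every realizable loop has a power $u$ such that $R_u$ is idempotent and each core of
$u$ satisfies one of the following:
\begin{enumerate}
\item[(a)] some balanced closed thread goes exactly once around $u$ and uses a link
of a branching cell of the core;
\item[(b)] all cells of the core are recurrent, and none is branching.
\end{enumerate}
In particular, $u$ has no decreasing core.
\end{lem}
\begin{proof}
Choose parents in a realization by Lemma~\ref{lem:parents}. Following parents for
one turn maps the finite set of leaves of $\rho_0$ to itself. Take a power $u$ of
the loop, with the same configurations and parents repeated, for which both this
map and the relation $R_u$ are idempotent.

Consider the parent function on the set of all leaves at all times of $u$. By
idempotence, each of its cycles goes exactly once around $u$. Read forwards, a cycle
gives a closed thread by (P1). This thread is balanced by (P2), since the
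differences of profiles add up to $0$.

Let $K$ be a core and let $S$ be the set of leaves below its slots. No link enters
$K$, so $S$ is closed under taking parents. Suppose first that every element of $S$
lies on a cycle. Each cell of $K$ has a leaf below it, so it has a link on a balanced
closed thread of one turn. Then (a) holds if $K$ has a branching cell, and (b) holds
otherwise.

Suppose now that some element of $S$ is on no cycle. Follow its parents until they
first reach a cycle, at a leaf $a$. Then $a$ has two distinct children in $S$, one on
the cycle and one off it. By (P3), the cell above $a$ is branching, and (a) holds.
\end{proof}

\begin{lem}\label{lem:sufficient}
A loop with no decreasing core is realizable.
\end{lem}
\begin{proof}
A \emph{token} has a time $t$, a cell of $\mu_t$ and a vector in $\ZZ^W$. We first
build a finite family of tokens that occupies every cell. Each token will have a
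parent at the previous time and a link, subject to (P1)--(P3), with vectors in
place of profiles.

A balanced closed thread gives a \emph{ring}. This has one token for each step,
placed in the cell of that step's link. The vectors are the partial sums of the
chosen effects, and each token is the parent of the next.

A ring can be extended by a \emph{tail}. Take a token $a$ of the ring, and a thread
that starts with a link $g$ of the cell of $a$ and ends at the slot above a cell
$\ell$. Add a chain of descendants of $a$ along this thread, with arbitrary effects,
and put the last one in $\ell$. Conditions (P1) and (P2) hold. Condition (P3) holds
provided that $g$ is approximate, or differs from the link by which the ring leaves
$a$.

Let $\ell$ be any cell. Its slot is reachable from some core $K$, which is not
decreasing. There are three cases.
\begin{itemize}
\item $K$ has a recurrent branching cell. Take a ring through that cell. The cell
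has a link $g$ that ends in $K$ and meets the proviso. Since $K$ is strongly
connected, $g$ extends to a tail that reaches $\ell$.
\item All cells of $K$ are recurrent, and $\ell$ is one of them. Take a ring
through~$\ell$.
\item All cells of $K$ are recurrent, and $\ell$ is not one of them. A thread from
$K$ to the slot of $\ell$ leaves $K$ by some link $g$. Take a ring through the cell
of $g$. The ring stays in $K$, so it does not use $g$, and we can attach a tail that
reaches $\ell$.
\end{itemize}
The required family is the disjoint union of these families over all cells $\ell$.

We now build the configurations. Obtain $\rho_t$ from the component $\alpha$ of
$\mu_t$ by replacing each cell with a tree of pairs that has one leaf for each token
in the cell. Obtain $\rho'_{t+1}$ from the component $\beta$ as follows. A leaf
$\ell'$ with an exact link $(\ell,\ell')$ is replaced by $\rho_t|_\ell$. Any other
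leaf $\ell'$ is replaced by a tree of pairs with one leaf for each token of time
$t+1$ whose link has the form $(\ell,\ell')$. If there is no such token, it is left
as it is. Choose the stocks of the new leaves so that the leaf of a token with vector
$v$ has profile $v+(L,\dots,L)$. For $L$ large, these stocks are nonnegative.

To see that $\rho_t\to\rho'_{t+1}$ is a step, consider an occurrence $\app wd$ at
position $p$. By~\eqref{eq:depth}, we need for each leaf $b$ below $p$ a leaf $a$
below $d$ such that
\[
  |\prof(b)|-|\prof(a)|\le|p|+w-|d|.
\]
If $b$ comes from a token, its parent will do, by (P2). Otherwise any $a$ will do
when $L$ is large.

Finally, $\rho_{t+1}$ and $\rho'_{t+1}$ have the same shape. Send a token of time
$t+1$ with an exact link $(\ell,\ell')$ to the copy of its parent below $\ell'$. Send
any other token to the leaf that was created for it. This map preserves slots by
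(P1), does not decrease profiles by (P2) and~\eqref{eq:local}, and is injective by
(P3). Hence $\rho_{t+1}\sqsubseteq\rho'_{t+1}$.
\end{proof}

\begin{thm}[Complete Size-Change Principle with Constructors]\label{thm:main}
For every control-flow graph $G$ and every $D\ge0$, the following are equivalent:
\begin{enumerate}
\item every loop of $G_D$ has a decreasing core;
\item $G$ has no infinite run at depth $D$.
\end{enumerate}
If they hold, every program that $G$ safely represents terminates on all values.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:periodic} and~\ref{lem:necessary}, an infinite run gives a loop
with no decreasing core. The converse follows from Lemmas~\ref{lem:sufficient}
and~\ref{lem:periodic}. The last claim is Lemma~\ref{lem:safe}.
\end{proof}

We then say that $G$ is \emph{accepted at depth $D$}. By Lemma~\ref{lem:safe}, it is
also accepted at every larger depth.

\subsubsection*{The Algorithm}
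There are infinitely many loops, so Theorem~\ref{thm:main} is not yet a decision
procedure. Case (a) of Lemma~\ref{lem:necessary} is witnessed by one thread, which
we can guess. Case (b) concerns all the cells of a loop of unknown length, and needs
a different treatment.

Suppose that $u$ is a loop at $s$ and that $R=R_u$ is idempotent. Let $K_1,\dots,K_k$
be the strongly connected components of $R$ that have no incoming edge. Every slot
has a predecessor and $R$ is transitive, so $K_c\times K_c\subseteq R$ for each $c$.
The cores of $u$ correspond to the sets $K_c$. At any time, the slots of core $c$ are
those from which a thread leads to $K_c$ at the end of $u$.

\medskip\noindent\textbf{1. Choose a type.}
Choose a shape $s$ and an idempotent relation $R$ on its slots in which every slot
has a predecessor. For each $c$, choose a slot $i_c\in K_c$ and declare core $c$ to
be of type (a) or (b). A \emph{round} is a loop $u$ at $s$ with $R_u=R$, subject to
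two requirements:
\begin{itemize}
\item each core $c$ of type (a) comes with a thread of one turn from $i_c$ to $i_c$
that uses a link of a branching cell;
\item each cell of a core of type (b) has exactly one link that ends in the core,
and this link is exact.
\end{itemize}
A concatenation of rounds again has relation $R$, and its cores restrict to the
cores of the rounds.

\medskip\noindent\textbf{2. Build the graph of rounds.}
A finite automaton recognizes rounds by reading their moves backwards, together with
the links of the chosen threads. It remembers the current shape, the relation between
the current and the final slots, and whether it has read a move. For each core of
type (a), it also remembers the current slot of the thread and whether the thread has
met a branching cell. The stored relation determines the current slots of every core,
so both requirements can be checked move by move.

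Reverse the edges of this automaton. Add a root $*$, with an edge to each accepting
state and an edge from the initial state. Closed walks at $*$ then spell the
concatenations of rounds. At $*$, the slots of core $c$ are by convention those
of~$K_c$.

The effects of a link are the sums of one \emph{base effect} and any number of
\emph{slack vectors}, as follows. Here $\omega_0$ is a fixed window and
$\omega,\omega'$ range over $W$.
\[
\begin{array}{lll}
\text{link}&\text{base effect}&\text{slack vectors}\\ \hline
\text{exact}&\Psi(pe)-\Psi(de)&-\unit_\omega\\
\text{approximate, $w$ finite}\quad&(|p|+w-|d|)\,\unit_{\omega_0}\quad&
  -\unit_\omega,\ \ \unit_\omega-\unit_{\omega'}\\
\text{approximate, $w=\infty$}&0&\pm\unit_\omega
\end{array}
\]
We use weights in $(\ZZ^W)^k$, with one block for each core. Subdivide each edge that
carries a move, and let the first half carry the move. On the new vertex, put a
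self-loop for each core $c$ and each slack vector, with that vector as its weight in
block $c$. For type (a) we use the slack vectors of the chosen link, and for type (b)
those of exact links. Call the resulting graph $H$.

\medskip\noindent\textbf{3. Lift.}
A vertex of the graph $\hat H$ is a vertex of $H$ together with a current slot in each
core of type (b). An edge that carries a move has one lift for each way of choosing a
link inside each of these cores. The weight of the lift, in block $c$, is the base
effect of the link chosen for core $c$, whichever its type. The other edges lift
without changing the slots. They have weight $0$, except for the slack loops. Let
$\hat *$ be the root with the slots $i_c$.

If a subgraph $H'$ of $H$ is strongly connected, contains $*$ and has an edge, then
its full lift $\hat H'$ is strongly connected. Indeed, at each move, every slot of a
core has an outgoing link inside the core, and every slot at the next time has an
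incoming one. So walks can be lifted both forwards and backwards. Moreover, one round
connects any two lifts of $*$, because $K_c\times K_c\subseteq R$.

\medskip\noindent\textbf{4. Prune.}
A \emph{circulation} gives nonnegative rational multiplicities to the edges of a
graph, with inflow equal to outflow at each vertex. An edge is \emph{useful} if it
has positive multiplicity in some circulation of total weight $0$. Let $H_0$ be the
strongly connected component of $*$ in $H$. To obtain $H_{l+1}$, keep the edges of
$H_l$ \emph{all} of whose lifts are useful in $\hat H_l$, and take the strongly
connected component of $*$. The sequence decreases to a limit $H_\infty$. Reject $G$
if $H_\infty$ has an edge for some choice in step~1, and accept it otherwise.

\begin{lem}\label{lem:algo}
The algorithm rejects $G$ if and only if some loop of $G_D$ has no decreasing core.
\end{lem}
\begin{proof}
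Suppose that some loop has no decreasing core. By Lemma~\ref{lem:sufficient}, there is
a loop $u$ as in Lemma~\ref{lem:necessary}. It is a round for a suitable choice in
step~1.

For each core $c$ of type (b), choose finitely many balanced closed threads that
together meet all its cells. They use all links inside the core, since each cell has
only one. Let $N_c$ be their total number of turns. For a link $g$ of the core at time
$t$, let $\varphi_{c,t}(g)$ be the number of times they use $g$, divided by $N_c$.
Then $\varphi_{c,t}$ is a probability distribution with full support. The distribution
of the targets at time $t$ equals that of the sources at time $t+1$. Since the threads
are balanced, the sum over $t$ of the expected base effects is a vector $v_c\ge0$.

Send one unit of flow along the round. At time $t$, distribute it over the lifts
according to the product of the distributions $\varphi_{c,t}$. This is a circulation
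in $\hat H$. In a block of type (a), slack loops can cancel its weight, because the
chosen thread is balanced. In a block of type (b), slack loops can cancel $v_c$.
Spread the flow of each slack loop that is used over all its lifts. We obtain a
circulation of weight $0$ whose support is the full lift of a strongly connected
subgraph $H'$ that contains $*$. By induction, $H'\subseteq H_l$ for all $l$, and $G$
is rejected.

Conversely, suppose that $H_\infty$ has an edge. Then $\hat H_\infty$ is strongly
connected and all its edges are useful. So it has an integer circulation of weight $0$
that is positive on every edge. Subtract any closed walk at $\hat*$ from a large
multiple of this circulation. What remains is still positive on every edge, and so
forms an Euler circuit. Thus, for every closed walk at $\hat*$, there is a nonempty one
of opposite weight.

Let $c$ be a core of type (b). Consider the pairs $(\gamma,\gamma')$ of closed walks at
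$\hat*$ in $\hat H_\infty$ that lift the same walk of $H_\infty$. Let
$\Delta_c\subseteq\ZZ^W$ be the set of differences between the weights of $\gamma'$ and
$\gamma$ in block $c$. Pairs can be swapped and concatenated, so $\Delta_c$ is a
subgroup of $\ZZ^W$. It is therefore finitely generated as a monoid.

Choose pairs $(\gamma_j,\gamma'_j)$, $1\le j\le J$, whose differences include monoid
generators of $\Delta_c$ for every $c$ of type (b). Choose a nonempty $\gamma_0$ such
that $\gamma=\gamma_0\gamma_1\cdots\gamma_J$ has weight $0$. Let $u$ be the underlying
loop of moves. In every core of $u$, the walk $\gamma$ traces a closed thread of weight
$0$, where weights include the slack used by $\gamma$. In particular, each core of type
(a) has a recurrent branching cell.

Now let $c$ have type (b). Replacing $\gamma_j$ by $\gamma'_j$ changes neither $u$ nor
the slack. Hence every chosen generator of $\Delta_c$ is the weight of a closed thread
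of $u$ at $i_c$. By concatenation, so is every element of $\Delta_c$. Take any cell of
the core. It has a link inside the core, which lies on some closed thread $\theta$ at
$i_c$, of $N$ turns say. Replace the thread of core $c$ in $\gamma^N$ by $\theta$. This
gives another lift of the same walk, so the weight of $\theta$ belongs to $\Delta_c$.
Following $\theta$ by a closed thread of opposite weight shows that the cell is
recurrent. So no core of $u$ is decreasing.
\end{proof}

\subsection{Complexity}

\begin{thm}\label{thm:pspace}
Acceptance at depth $D$ can be decided in space polynomial in the size of $G$ and in
$|\A|^{D+1}$, with weights written in binary. For each fixed $D$, it is
PSPACE-complete.
\end{thm}
\begin{proof}
Shapes, moves, the choices of step~1, and the vertices and edges of $\hat H$ have
descriptions of polynomial size, which can be checked in polynomial space. The
dimension $n=k|W|$ is polynomial too. We never store the graphs themselves.

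We first show that $H_\infty=H_n$. Let $C_l$ be the rational cone generated by the
weights of the cycles of $\hat H_l$. Some circulation of weight $0$ in $\hat H_l$ is
positive on all useful edges. A small multiple of any cycle of $\hat H_{l+1}$ can be
subtracted from it, so $C_{l+1}\subseteq C_l\cap-C_l$. If $C_l$ is a linear space, all
edges of $\hat H_l$ are useful, since each lies on a cycle, and $H_{l+1}=H_l$.
Otherwise $\dim C_{l+1}<\dim C_l$. The second case occurs at most $n$ times.

By Carath\'eodory's theorem, an edge of $\hat H_l$ is useful if and only if it lies on a
closed walk whose weight is the opposite of a nonnegative combination of the weights of
at most $n$ closed walks. None of these walks needs to be longer than the number of
vertices. We can guess them edge by edge, store only their weights, and solve one linear
program of polynomial size. By Savitch's theorem, membership in $H_{l+1}$ is thus
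decidable in polynomial space, given a subroutine for membership in $H_l$. The recursion
has depth at most $n$, so the total space is polynomial.

For hardness, consider graphs whose labels only use terms $\app w\x$ and
$\app\infty()$. Read $\y:=\app w\x$ as the constraint $y'\le x+w$ on natural numbers.
The depths along a run satisfy these constraints. Conversely, a sequence of numbers that
satisfies them gives a run on the values $\C U^m\bullet$. So, at every depth, acceptance
of these graphs is exactly termination of fan-in free difference constraints, which is
PSPACE-complete~\cite{BA}.
\end{proof}

\subsection{Comparison with Other SCT-Based Criteria}

The last proof shows that our criterion contains Ben-Amram's. We turn to Hyvernat's.

\subsubsection*{Collapsing with bounds $D$ and $B$}
In~\cite{H}, terms are normalized by letting a destructor cancel a matching constructor
or tuple, with result $\Zero$ in case of a mismatch, and by the rules
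\begin{gather*}
  \app w\C Ct\to\app{w+1}t,\qquad
  \app w(t_1,\dots,t_n)\to\textstyle\sum_i\app{w+1}t_i\quad(n>0),\\
  a\app wt\to\app{w-1}t\quad(a\in\A),\qquad
  \app w\app{w'}t\to\app{w+w'}t.
\end{gather*}
All operations distribute over sums. \emph{Collapsing} at depth $D$ replaces each subterm
$t$ under $D$ levels of constructors and tuples by the normal form of $\app0t$. It also
replaces by $\app{-1}$ each destructor beyond the $D$ that are nearest to the variable.
Collapsing the weights raises those below $-B$ to $-B$, and those above $B-1$ to
$\infty$. The composition $\tau\diamond\sigma$ is $\tau\circ\sigma$, normalized and
collapsed in both ways. For each path $\sigma_1\cdots\sigma_n$ of $G$, the graph of paths
$G^+$ has an arc $\sigma_n\diamond(\cdots\diamond(\sigma_2\diamond\sigma_1))$. The graph
$G$ is \emph{size-change terminating for $D$ and $B$} if all coherent loops of $G^+$ are
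decreasing. These two notions are recalled in Appendix~\ref{app}.

\begin{prop}\label{prop:compare}
Suppose that $G$ is size-change terminating for $D$ and some $B$. Let $E\ge\max(D,1)$
bound the constructor depth of the labels of $G$ and the length of the positions that
occur in them. Then $G$ is accepted at depth $2E+2$.

The graph of $\C{comb}$ is accepted at depth $0$, but is not size-change terminating for
any $D$ and~$B$.
\end{prop}
\begin{proof}
Write $v\le_Nv'$ if the two values have the same symbols, apart from stocks, at positions
of length less than $N$, and $\depth(v|_p)\le\depth(v'|_p)$ whenever $|p|\le N$. A
\emph{coarse run at depth $N$} is defined like a run, with $\le_N$ in place of
$\sqsubseteq$. By~\eqref{eq:depth}, a run at depth $N$ is a coarse run at depth $N$.
Proposition~\ref{prop:coarse} in the appendix shows that $G$ has no infinite coarse run
at depth $2E+2$. This proves the first claim.

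The graph of $\C{comb}$ has two arcs: the projection on the left subtree, and the
rotation from $\C{Node}(t_1,\C{Node}(t_2,t_3))$ to $\C{Node}(\C{Node}(t_1,t_2),t_3)$. At
depth $0$, let $P$ be the sum of the profiles of all leaves. The rotation decreases the
$\pi_2$-coordinate of $P$. The projection decreases $|P|$. Neither the projection nor a
relaxation increases any coordinate of $P$. So there is no infinite run.

On the other hand, given $N$, take $k\ge1$ with $2k\ge N$, and let $V$ be the complete
binary tree with $k+1$ levels of $\C{Node}$. After $k$ rotations, the subtree reached by
going left $k$ times is $\C{Node}(t_1,t_2)$, where $t_1$ is the left subtree of $V$. This
subtree has the same depth as $V$, and its position has length $2k$. A coarse run may
replace it by $V$, and $k$ projections then lead back to $V$. So there are infinite coarse
runs at every depth, and Proposition~\ref{prop:coarse} gives the last claim.
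\end{proof}

\subsubsection*{Idempotent loops}
Hyvernat notes that for $(D,B)=(0,1)$ it is enough to check the loops of $G^+$ with
$\tau\diamond\tau=\tau$, and conjectures the same for all bounds \cite[\S2.5]{H}. In every
other case, this shortcut is unsound.

\begin{prop}\label{prop:idem}
Let $D\ge0$ and $B\ge1$, with $(D,B)\ne(0,1)$. There is a non-terminating program, safely
represented by a graph $G$, such that $G^+$ has no idempotent loop.
\end{prop}
\begin{proof}
Put $k=D+2B-1$ and $j=\max(D-1,0)$. Let $o_0,\dots,o_{2k-1}$ be the following operations:
$j$ times $\CC A$, then $k-j$ times $\app{-1}$, then $k$ times $\C A$. Indices are taken
modulo $2k$. The graph $G$ is a cycle of functions $\C f_0,\dots,\C f_{2k-1}$, each with
parameters $\x_0,\dots,\x_{2k-1}$. The arc from $\C f_i$ to $\C f_{i+1}$ sets
$\x_l:=o_{i-l}\,\x_l$ for every $l$.

This graph safely represents the program in which each of the first $k$ operations removes
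an $\C A$ and each of the last $k$ adds one. The program diverges when all its arguments
are $\C A^k()$.

Let $d=(\CC A)^j\x$ and $t=\C A^D\app{B-1}d$. Apply $o_0,\dots,o_{2k-1}$ in turn, collapsing
after each one. Starting from $\x$, the first $k$ operations give $\app{-B}d$, since
$k-j\ge B$. Starting from $t$, they also give $\app{-B}d$: the weight never exceeds $B-1$,
because $D-j\le1$, and it ends at $B-1+D-k=-B$. In both cases, the last $k$ operations then
give $\C A^D\app{-B+k-D}d=t$.

Hence every loop $\tau$ of $G^+$ at $\C f_l$ maps $\x_l$ to $t$, written in the variable
$\x_l$. But $t[\x:=t]$ normalizes to $\C A^D\app{2B-2+D-j}d$. As $D-j=\min(D,1)$ and
$(D,B)\ne(0,1)$, this weight is at least $B$ and collapses to $\infty$. So
$\tau\diamond\tau\ne\tau$.
\end{proof}

\subsection{Extensions}\label{sub:limits}

One might try to strengthen Theorem~\ref{thm:main} by letting the algorithm find the depth,
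or by remembering the order of the letters on each branch. Neither extension is decidable.

\begin{prop}
No sound and decidable criterion accepts every graph that is accepted at some depth. In
particular, the depth needed for a graph has no computable bound.
\end{prop}
\begin{proof}
Let $M$ be a deterministic two-counter machine. Build a graph with one function for each
state and an extra function $\C{start}$. The parameters are $\C c_1,\C c_2,\C n,\C m$, and
they are passed on unchanged unless we say otherwise.
\begin{itemize}
\item The arc from $\C{start}$ to the initial state sets $\C c_1:=\C Z()$,
$\C c_2:=\C Z()$, $\C n:=\C m$ and $\C m:=\C S\C m$.
\item Each transition of $M$ sets $\C n:=\CC S\C n$. An increment, a decrement and a
successful zero test also set $\C c_i:=\C S\C c_i$, $\C c_i:=\CC S\C c_i$ and
$\C c_i:=\C Z\CC Z\C c_i$, respectively.
\item Each non-halting state has an arc to $\C{start}$ that sets $\C n:=\CC Z\C n$.
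\end{itemize}
The corresponding program simulates $M$ again and again, with more and more fuel $\C n$. If
$M$ does not halt, this program diverges.

Suppose that $M$ halts after $T$ steps, and consider an infinite run at depth $T+1$. It
visits $\C{start}$ infinitely often, since otherwise the depth of $\C n$ would decrease
forever. Relaxations preserve the top $T+1$ symbols, so $\C m$ eventually begins with
$\C S^{T+1}$. In the next simulation, $\C n$ still begins with $\C S$ after $T$ steps or
fewer, so there is no restart. The counters never exceed $T$, so all their tests are exact.
The run therefore reaches the halting state, which has no outgoing arc. This contradiction
shows that the graph is accepted at depth $T+1$. A criterion as in the statement would thus
decide whether $M$ halts.
\end{proof}

\begin{prop}
Take $D=0$ and values without stocks. Refine $\sqsubseteq$ by requiring that the position of
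each leaf $a$ be a subsequence of the position of $\iota a$. Then the existence of an infinite
run is undecidable.
\end{prop}
\begin{proof}
In a lossy counter machine, the counters may decrease spontaneously. Mayr proved that it is
undecidable whether such a machine has an infinite run from some configuration~\cite{Mayr}.
Encode the transitions as in the previous proof, without $\C{start}$, $\C n$ and $\C m$. An
infinite lossy run gives an infinite run on the values $\C S^m\C Z\bullet$.

Conversely, take an infinite run of the graph. Consider the number of leaves, and the total
number of letters other than $\CC S$ in their positions. Neither can increase, so both are
eventually constant. From then on, relaxations only delete letters $\CC S$, and cannot
increase the number of $\C S$ at the top of an argument. These numbers form an infinite run of
the lossy machine.
\end{proof}

\begin{thebibliography}{99}

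\bibitem{AB} E.~Asarin and A.~Bouajjani, \emph{Perturbed Turing machines and hybrid systems},
LICS 2001.

\bibitem{BA} A.~M. Ben-Amram, \emph{Size-change termination with difference constraints}, ACM
Trans. Program. Lang. Syst. \textbf{30} (2008), no.~3.

\bibitem{survey} A.~M. Ben-Amram, S.~Genaim, J.~Ouaknine and J.~Worrell, \emph{Termination
analysis of linear-constraint programs}, arXiv:2509.06752, 2025.

\bibitem{CFGS} M.~Codish, C.~Fuhs, J.~Giesl and P.~Schneider-Kamp, \emph{Lazy abstraction for
size-change termination}, LPAR-17, 2010.

\bibitem{CM} E.~Cohen and N.~Megiddo, \emph{Strongly polynomial-time and NC algorithms for
detecting cycles in periodic graphs}, J. ACM \textbf{40} (1993), 791--830.

\bibitem{FS} A.~Finkel and Ph.~Schnoebelen, \emph{Well-structured transition systems
everywhere!}, Theoret. Comput. Sci. \textbf{256} (2001), 63--92.

\bibitem{Hig} G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London
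Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{H} P.~Hyvernat, \emph{The size-change termination principle for constructor based
languages}, Log. Methods Comput. Sci. \textbf{10} (1:11), 2014; arXiv:1306.3833.

\bibitem{H25} P.~Hyvernat, \emph{The size-change principle for mixed inductive and coinductive
types}, Log. Methods Comput. Sci. \textbf{21} (3:20), 2025; arXiv:2407.05715.

\bibitem{KS} S.~R. Kosaraju and G.~F. Sullivan, \emph{Detecting cycles in dynamic graphs in
polynomial time}, STOC 1988.

\bibitem{LJB} C.~S. Lee, N.~D. Jones and A.~M. Ben-Amram, \emph{The size-change principle for
program termination}, POPL 2001.

\bibitem{MV} P.~Manolios and D.~Vroon, \emph{Termination analysis with calling context graphs},
CAV 2006.

\bibitem{Mayr} R.~Mayr, \emph{Undecidable problems in unreliable computations}, Theoret. Comput.
Sci. \textbf{297} (2003), 337--354.

\end{thebibliography}

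\appendix

\section{Collapsed Compositions along a Coarse Run}\label{app}

We use three facts from~\cite{H} about its approximation preorder $\less$ on terms.
\begin{enumerate}
\item[(F1)] Composition is associative and monotonic. Collapsing the depth and collapsing the
weights are both monotonic and inflationary \cite[Lemmas~1.10 and~1.15]{H}.
\item[(F2)] A loop $\tau$ is \emph{coherent} if, for each parameter, the components of $\tau$
and $\tau\diamond\tau$ have a common lower bound that does not normalize to $\Zero$
\cite[Definition~1.19 and Lemma~2.1]{H}.
\item[(F3)] A loop $\tau$ is \emph{decreasing} if there is a position $d$ such that
$(\app0d)[\tau]$ normalizes to a nonempty sum $\sum_h\app{w_h}d_h$ in which each $d_h$ is below
$d$ and $w_h+|d|<|d_h|$ \cite[Definition~2.5 and Appendix~A]{H}.
\end{enumerate}
Since the labels of $G$ contain no sums, each component of an arc $\tau$ of $G^+$ is one tree of
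constructors and tuples, whose leaves are positions, $()$, or sums of approximations
\cite[Appendix~B]{H}. A shortest $d$ in (F3) is a node of this tree. Indeed, $d$ cannot clash with
the tree, because the sum is nonempty. If $d=pe$ goes past a leaf $p$, then $p$ already satisfies
(F3). For a leaf holding a position $d'$, the word $pe$ is a strict prefix of $d'e$, so $p$ is a
strict prefix of $d'$. For a sum of approximations, passing from $d$ to $p$ keeps each $d_h$ and
adds $|e|$ to each $w_h$.

\begin{lem}\label{lem:sem}
The set $\sem tX$ is monotonic in $X$, and $\sem{t[\sigma]}X=\sem t(\sem\sigma X)$. Normalizing or
collapsing a term of the program's signature can only enlarge its denotation.
\end{lem}
\begin{proof}
The first two claims follow by induction on $t$. Distributing over sums preserves denotations. For
each reduction rule, the definitions show that the left side denotes a subset of the right side. In
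particular, a mismatch denotes the empty set, and so does a destructor applied to $()$, since $\C U$
is fresh. Collapsing only raises weights, and replaces $t$ by $\app0t$ or $at$ by $\app{-1}t$ for
$a\in\A$. Each of these operations enlarges the denotation.
\end{proof}

For a configuration $\rho$ and $E\ge1$, let $X^E_\rho(\x)=\{v:v\le_E\rho(\x)\}$. The relations
$\le_N$ are transitive, and they become finer as $N$ grows.

\begin{lem}\label{lem:closed}
If $t$ is a sum of simple terms of constructor depth at most $F$, then $\sem tX^E_\rho$ is downward
closed for $\le_{F+E}$.
\end{lem}
\begin{proof}
The denotation of an approximation is downward closed for $\le_0$, and that of $()$ for $\le_1$. The
denotation of a position $d$ is downward closed for $\le_E$: if $v\le_Ev'|_d$, then replacing the
subvalue $v'|_d$ by $v$ gives a value $\le_Ev'$. A constructor or a tuple applied to sets that are
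closed for $\le_N$ gives a set that is closed for $\le_{N+1}$. Unions preserve closure.
\end{proof}

\begin{prop}\label{prop:coarse}
Under the hypotheses of the first part of Proposition~\ref{prop:compare}, $G$ has no infinite coarse
run at depth $2E+2$.
\end{prop}
\begin{proof}
Let $(\rho_n)$ be such a run, along the arcs $\sigma_0,\sigma_1,\dots$. For $m<n$, let $\tau_{m,n}$ be
the arc of $G^+$ given by the path $\sigma_m\cdots\sigma_{n-1}$. Define $\kappa_{m,n}$ in the same way,
but collapsing at depth $2E+1$ and leaving the weights alone. Their constructor depths are at most $E$
and $2E+1$, respectively. We claim that
\begin{equation}\label{eq:member}
  \rho_n\in\sem{\tau_{m,n}}X^E_{\rho_m}
  \qquad\text{and}\qquad
  \rho_n\in\sem{\kappa_{m,n}}X^1_{\rho_m}.
\end{equation}
This follows by induction on $n$. Lemma~\ref{lem:sem} puts $\rho'_n$ in both sets, and
Lemma~\ref{lem:closed} shows that both are downward closed for $\le_{2E+2}$.

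The graph $G^+$ is finite. By Ramsey's theorem, there are an infinite set $I$ and a loop $\tau$ of
$G^+$ such that $\tau_{m,n}=\tau$ for all $m<n$ in $I$. We show that $\tau$ is coherent. The argument
in~\cite{H} takes the uncollapsed composition as a common lower bound. Along a coarse run that
composition may be $\Zero$, so we use $\kappa$ instead.

Fix $i<j<k$ in $I$. Collapsing at depth $2E+1$ does not change a normal form whose constructor depth
and positions are bounded by $2E$. So, by (F1), if such a normal form lies above a term, it also lies
above the collapse of that term. This applies to $\tau_{i,n}$ and to the normal form of
$\tau_{j,n}\circ\tau$. By induction on $n$, we first get $\kappa_{i,n}\less\tau_{i,n}$, and in
particular $\kappa_{i,j}\less\tau$. We then get $\kappa_{i,n}\less\tau_{j,n}\circ\tau$ for $n\ge j$,
where $\tau_{j,j}$ is the identity. The inductive step is
\[
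  \sigma_n\circ\kappa_{i,n}\ \less\ \sigma_n\circ\tau_{j,n}\circ\tau
  \ \less\ \tau_{j,n+1}\circ\tau.
\]
Thus $\kappa_{i,k}\less\tau$ and $\kappa_{i,k}\less\tau\circ\tau\less\tau\diamond\tau$.
By~\eqref{eq:member}, no component of $\kappa_{i,k}$ is $\Zero$. Hence $\tau$ is coherent, and
therefore decreasing.

Take a shortest $d$ as in (F3). It is a node of $\tau$, so $|d|\le E$. Let $m<n$ be in $I$.
By~\eqref{eq:member}, $d$ is a position of $\rho_n$. By Lemma~\ref{lem:sem}, the subvalue $\rho_n|_d$
belongs to $\sem{\app{w_h}d_h}X^E_{\rho_m}$ for some $h$. So there is a configuration
$\rho\le_E\rho_m$ with
\[
  \depth(\rho_n|_d)\le w_h+\depth(\rho|_{d_h})
  \le w_h+|d|-|d_h|+\depth(\rho|_d)<\depth(\rho_m|_d).
\]
Along $I$, this gives an infinite decreasing sequence of natural numbers, a contradiction.
\end{proof}

\end{document}
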